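\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\V}{{\mathbb V}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\id}{{\rm id}}

\title[Rigidity of Calabi-Yau Families through Invariant Cycles]
{Rigidity of Calabi-Yau Families through Invariant Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Yi Zhang's rigidity theorems for Lefschetz
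pencils of Calabi-Yau varieties, for {\it strongly degenerated}
families, and for Calabi-Yau families with {\it maximal unipotent
monodromy}. The monodromy in the direction of a deformation commutes
with that of the family, so it fixes every vanishing cycle up to
sign, and the theorem of the fixed part finishes the argument.
Harmonic bundles and the irreducibility of monodromy are not needed.
An example shows that strong degeneration must be a condition on the
whole singular fiber, and not just on its components.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
All varieties below are complex.

\subsection*{The rigidity part of the Shafarevich problem}
Par\v sin and Arakelov proved that a fixed quasi-projective curve
carries only finitely many non-isotrivial smooth families of curves
of a given genus $\geq2$ (cf. \cite{Par},\cite{Ara}). One half of
their proof is {\it boundedness}. The other half is {\it rigidity}:
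no such family can be deformed while its base is held fixed. For
fibers of higher dimension the second half needs extra hypotheses.

\begin{example}[Nonrigid Families]
There are nonrigid families of Abelian varieties, of $K3$ surfaces
and of quintic threefolds. They are due to Faltings \cite{Falt},
Saito-Zucker \cite{SZ} and Viehweg-Zuo \cite{VZ} respectively.
\end{example}

\begin{example}[Known Criteria]
By work of Faltings, Peters and Jost-Yau, a deformation of a period
map produces a flat endomorphism of Hodge type $(-1,1)$ (cf.
\cite{Falt},\cite{Pe},\cite{JY}). Viehweg-Zuo and
Liu-Todorov-Yau-Zuo showed that a Calabi-Yau family with nonzero {\it
Yukawa coupling} is rigid (cf. \cite{VZ0},\cite{LTYZ}).
\end{example}

\subsection*{Zhang's theorems}
As in \cite{Zh}, a {\it Calabi-Yau $n$-fold} is a projective manifold
$X$ of dimension $n\geq1$ with trivial canonical bundle and
$H^i(X,\sO_X)=0$ for $0<i<n$. We prove the three main results of that
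paper.
\begin{enumerate}
\item[(I)] A non-isotrivial Lefschetz pencil of Calabi-Yau varieties
is rigid (Theorem \ref{lefschetz}).
\item[(II)] A {\it strongly degenerated} family of manifolds
satisfying the infinitesimal Torelli theorem is rigid (Theorem
\ref{strong}). The fibers need not be Calabi-Yau.
\item[(III)] A family of Calabi-Yau varieties over a curve is rigid
if it has a point of {\it maximal unipotent monodromy} (Theorem
\ref{mum}).
\end{enumerate}

Two comments on the statements are needed. The proof of (I) in
\cite{Zh} treats odd $n$ only, on the ground that pencils with $n$
even are isotrivial. A general pencil of quartic surfaces shows that
they need not be. Our proof covers both parities.

In (II), the Torelli hypothesis is the standing assumption of
\cite[\S3]{Zh}. The introduction of \cite{Zh} defines strong
degeneration by a condition on the cohomology of a singular fiber. We
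take this to mean that only types $(p,p)$ occur in its mixed Hodge
structure, and we prove (II) in that sense. Definition 5.1 of
\cite{Zh} imposes the condition only on the components of the fiber.
With that weaker definition (II) is false, by Example \ref{kummer}.

Here is the idea. A deformation of a family over $Y$ is a family over
$Y\times T$, and $\pi_1(T)$ commutes with $\pi_1(Y)$. Hence
$\pi_1(T)$ fixes, up to sign, any rational class that spans the image
of a rank one operator built from the monodromy over $Y$. But an
invariant class with a nonzero $(n,0)$-component makes a Calabi-Yau
family isotrivial. For (I) we use this last fact twice, once along
$T$ and once along $Y$.

\subsection*{Comparison with earlier proofs}
Zhang constructs a flat $(-1,1)$-endomorphism by the theory of tame
harmonic bundles. For (I) he then uses the absolute irreducibility of
the vanishing cohomology. The shortest earlier route to (I) that we
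know is to quote Peters' criterion \cite{Pe}, or Deligne's structure
theorem \cite[1.13]{Del2}, and to apply Schur's lemma. It requires
one of these theorems together with the irreducibility, which rests
on the conjugacy of vanishing cycles and the hard Lefschetz theorem.
Sun-Yu-Zuo \cite{SYZ} recently proved rigidity in the presence of a
single fiber with suitable isolated singularities, which goes beyond
(I). They use a tensor product decomposition of the variation of
Hodge structure, the mixed Hodge theory of vanishing cycles, and the
Brieskorn lattice.

Our proof of (I) consists of Lemma \ref{invariant}, Theorem
\ref{criterion} and Theorem \ref{lefschetz}. Apart from the formula
for the derivative of the period map, it uses only the theorem of the
fixed part and the Picard-Lefschetz formula. These are already among
the inputs of Zhang's proof. For (II) and (III) we add the basic
properties of limit mixed Hodge structures.

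The commutation of the two fundamental groups is also the starting
point of the tensor product decomposition in \cite[Proposition
3.3]{VZ}, on which \cite{SYZ} relies. Our observation is that one
rank one operator makes the decomposition unnecessary. Limit mixed
Hodge structures are also applied to rigidity in \cite[\S10]{KP}.

Sections 1--5 prove (I)--(III) for Zhang's definition of rigidity, in
which $T$ is an algebraic curve. Section 6, which they do not use,
treats deformations over a disk. It also gives short proofs of the
endomorphism criterion and the Yukawa criterion.

\section{Invariant Classes over Quasi-Projective Manifolds}

\subsection*{The derivative of the period map}
Let $h:Z\to B$ be a smooth projective family of $n$-folds over a
connected complex manifold. We work with the whole variation of Hodge
structure (VHS) $R^nh_*\Q$. It has a flat lattice, and the Lefschetz
decomposition provides a flat rational polarization $Q$.

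For a tangent vector $\xi$ of $B$, the Gauss-Manin connection induces
maps
$$\theta(\xi):F^p/F^{p+1}\longrightarrow F^{p-1}/F^p .$$
They depend holomorphically on $\xi$. By Griffiths' formula, they are
given by cup product with the Kodaira-Spencer class $\kappa(\xi)$.

The {\it infinitesimal Torelli theorem} holds for a polarized
manifold if its period map has injective differential on the
polarized Kuranishi space. The period map then embeds the germ of
that space. So, if it holds for the fibers of $h$,
\begin{equation}\label{torelli}
h\ \mbox{is isotrivial}\iff\theta=0 .
\end{equation}
On a Calabi-Yau $n$-fold, contraction with a holomorphic volume form
$\omega$ identifies the tangent sheaf $\Theta$ with $\Omega^{n-1}$.
Therefore
\begin{equation}\label{cy}
\theta(\xi)\omega=0\iff\kappa(\xi)=0\iff\theta(\xi)=0 ,
\end{equation}
and the infinitesimal Torelli theorem holds. Recall also that if one
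fiber of $h$ is Calabi-Yau, then all fibers are.

\subsection*{The fixed part}
\begin{theorem}[Deligne {\cite[4.1.2]{Del}}, Schmid
{\cite[7.22]{Sch}}]\label{fixed}
Let $\V$ be a polarized VHS with a flat lattice on a connected
quasi-projective manifold. The Hodge components of a global flat
section of $\V_\C$ are flat.
\end{theorem}

Before Section 6 we need only Deligne's case, where $\V=R^nh_*\Q$ for
an algebraic family $h$. The following consequence is in substance
\cite[Lemma 2.11]{Zh}.

\begin{lemma}\label{invariant}
Let $h:Z\to B$ be a smooth family of Calabi-Yau $n$-folds over a
connected quasi-projective manifold. If some $v\in H^n(Z_b,\C)$ is
invariant under $\pi_1(B,b)$ and $v^{n,0}\neq0$, then $h$ is
isotrivial.
\end{lemma}
\begin{proof}
Extend $v$ to a global flat section. By Theorem \ref{fixed},
$v^{n,0}$ is flat. So it vanishes nowhere, it spans the line bundle
$F^n$, and $\theta$ kills it. Now apply (\ref{cy}) and
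(\ref{torelli}).
\end{proof}

\section{A Rank One Criterion for Rigidity}

From now on, $f:X\to Y$ is a smooth projective family of $n$-folds
over a connected quasi-projective manifold. As in \cite[\S3]{Zh}, the
fibers of all families considered satisfy the infinitesimal Torelli
theorem.

\begin{definition}\label{rigid}
A {\it deformation} of $f$ is a smooth projective family $g:\sX\to
Y\times T$ that restricts to $f$ over $Y\times\{0\}$, where $(T,0)$
is a pointed, smooth, connected quasi-projective curve. It is {\it
trivial} if it is isotrivial over $\{y\}\times T$ for every $y\in Y$.
We call $f$ {\it rigid} if all its deformations are trivial. A family
with singular fibers is rigid if its smooth part is.
\end{definition}

Let $t$ be a local coordinate on $T$. By (\ref{torelli}), $g$ is
trivial exactly when $\theta(\partial/\partial t)=0$. Since $\theta$
is holomorphic, it is enough to check this on a nonempty open subset
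of $Y\times T$. In particular, we may replace $T$ by a connected
finite \'etale cover, which is again a quasi-projective curve.

\medskip
{\bf Remark.} Calabi-Yau manifolds of dimension $\geq2$ have no
vector fields. For a trivial deformation of a family of them,
$\partial/\partial t$ thus has a unique holomorphic lift to $\sX$.
Its flow identifies $g$ with $f\times\id$, locally on $T$.

\begin{theorem}[A criterion for rigidity]\label{criterion}
Let $f:X\to Y$ be a smooth family of Calabi-Yau $n$-folds, let $y\in
Y$, and put $V=H^n(X_y,\Q)$. Suppose that a $\Q$-linear combination
$R$ of monodromy operators on $V$ has image a line $\Q\delta$, and
that $\delta^{n,0}\neq0$. Then $f$ is rigid.
\end{theorem}
\begin{proof}
Let $g$ be a deformation over $Y\times T$. The group
$\pi_1(Y,y)\times\pi_1(T,0)$ acts on $V$. The second factor commutes
with $R$, so it preserves $\Q\delta$. It also preserves a lattice, so
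it acts on $\delta$ by $\pm1$. After passing to a cover of $T$ of
degree at most two, it fixes $\delta$.

Transport $\delta$ to the points $y'$ of a small ball around $y$. It
remains invariant under $\pi_1(T,0)$, and its $(n,0)$-component
remains nonzero. By Lemma \ref{invariant}, $g$ is isotrivial over
each $\{y'\}\times T$. Thus $\theta(\partial/\partial t)$ vanishes on
a nonempty open set, and $g$ is trivial.
\end{proof}

\section{Lefschetz Pencils Are Rigid}

A {\it Lefschetz pencil} $f:X\to\P^1$ is obtained from a pencil of
hyperplane sections of a projective manifold by blowing up the smooth
base locus. Each of its singular fibers is required to have exactly
one singular point, an ordinary double point. Let $Y\subset\P^1$ be
the set of regular values, and fix $y\in Y$.

The group $\pi_1(Y,y)$ is generated by loops
$\gamma_1,\dots,\gamma_k$ around the critical values. They act on
$H^n(X_y,\Q)$ by the Picard-Lefschetz formula (cf. \cite[\S4]{Del1})
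\begin{equation}\label{PL}
\gamma_i(v)=v\pm(v,\delta_i)\,\delta_i .
\end{equation}
Here $(\ ,\ )$ is the intersection form and $\delta_i\in H^n(X_y,\Q)$
is the vanishing cycle.

\begin{theorem}\label{lefschetz}
Every non-isotrivial Lefschetz pencil of Calabi-Yau $n$-folds is
rigid.
\end{theorem}
\begin{proof}
Let $\omega$ span $H^{n,0}(X_y)$. By Lemma \ref{invariant}, some
$\gamma_i$ moves $\omega$. Then $(\omega,\delta_i)\neq0$ by
(\ref{PL}). Hence $\delta_i^{0,n}\neq0$, and so
$\delta_i^{n,0}\neq0$ because $\delta_i$ is real. By (\ref{PL})
again, $\gamma_i-1$ has image $\Q\delta_i$. Apply Theorem
\ref{criterion} with $R=\gamma_i-1$.
\end{proof}

\section{Strongly Degenerated Families Are Rigid}

\subsection*{Limit mixed Hodge structures}
Consider a polarized VHS of weight $n$ with a flat lattice on a
punctured disk. Let $V$ be its fiber, and assume that the monodromy
$\gamma=e^N$ is unipotent. On the upper half plane, the Hodge
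filtration becomes a family $F(z)$ of filtrations of $V_\C$ with
$F(z+1)=\gamma F(z)$.

Let $W$ be the weight filtration of $N$, centered at $n$. It is
preserved by every endomorphism that commutes with $N$. For $k\geq0$
put
$$P_k=\ker\big(N^{k+1}:\Gr^W_{n+k}V\to\Gr^W_{n-k-2}V\big).$$
The Jordan form of $N$ gives
\begin{equation}\label{jordan}
\Gr^WV=\bigoplus_{0\leq j\leq k}N^jP_k,\qquad
N^k:P_k\stackrel{\sim}{\longrightarrow}\Gr^W_{n-k}(\ker N).
\end{equation}

\begin{theorem}[Schmid {\cite[4.9, 6.16]{Sch}}, Clemens
\cite{Cl}]\label{limit}
\leavevmode
\begin{enumerate}
\item[(a)] The filtrations $e^{-zN}F(z)$ have a limit $F_\infty$ as
${\rm Im}\,z\to\infty$. The triple $(V,W,F_\infty)$ is a mixed Hodge
structure, and $N$ is a morphism of type $(-1,-1)$.
\item[(b)] Up to sign, the form $Q(u,N^kv)$ polarizes $P_k$.
\item[(c)] For the VHS $R^nf_*\Q$ of a projective semistable
degeneration with central fiber $X_c$, the monodromy is unipotent,
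and specialization is a surjective morphism of mixed Hodge structures
$H^n(X_c,\Q)\to\ker N$.
\end{enumerate}
\end{theorem}

\subsection*{The rigidity theorem}
A mixed Hodge structure is {\it Hodge-Tate} if only types $(p,p)$
occur in it.

\begin{definition}\label{def-strong}
A projective family of $n$-folds over a smooth projective curve is
{\it strongly degenerated} if it has a semistable singular fiber
$X_c$ such that $H^n(X_c,\Q)$ is Hodge-Tate.
\end{definition}

By the Mayer-Vietoris spectral sequence, the condition holds if the
components of $X_c$ and all their intersections have cohomology of
types $(p,p)$. By Theorem \ref{limit}(c) and (\ref{jordan}), the
condition implies that the limit mixed Hodge structure at $c$ is
Hodge-Tate. We use nothing else about $X_c$.

\begin{theorem}\label{strong}
Every strongly degenerated family is rigid.
\end{theorem}
\begin{proof}
Let $g$ be a deformation of the smooth part over $Y\times T$, and
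let $Q$ be a polarization of $R^ng_*\Q$. Take $y$ near $c$ and put
$V=H^n(X_y,\Q)$. The group $\pi_1(T,0)$ commutes with $N$. It
therefore acts on each $P_k$, preserving a lattice and the form
$Q(u,N^kv)$. This form is definite, since it polarizes a Hodge
structure of type $(p,p)$. So the action on $P_k$ factors through a
finite group. By (\ref{jordan}), after a finite \'etale cover of $T$
the action on $\Gr^WV$ is trivial.

Let $I\subset V$ be the subspace fixed by $\pi_1(T,0)$. Theorem
\ref{fixed}, applied over $\{y\}\times T$, shows that $I$ is a Hodge
substructure. Hence $V=I\oplus I^\perp$. If $I^\perp\neq0$, take the
least $m$ with $I^\perp\cap W_m\neq0$. This intersection embeds
equivariantly in $\Gr^W_mV$, so it lies in $I$, which is impossible.

Thus $R^ng_*\Q$ has trivial monodromy on $\{y\}\times T$, and so on
every slice $\{y'\}\times T$. By Theorem \ref{fixed}, its Hodge
decomposition is constant on each slice. Hence $g$ is trivial.
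\end{proof}

\subsection*{A condition on the components is not enough}
Kummer surfaces of products of elliptic curves are a familiar source
of nonrigid families (cf. \cite{SZ}). We check that one such family
satisfies Definition 5.1 of \cite{Zh}: all its singular fibers are
semistable, and their components have cohomology of types $(p,p)$.

\begin{example}\label{kummer}
Choose binary quadratic forms $a,b$ such that $ab(a-b)$ has six
distinct zeros. Let $\sE\to\P^1$ be the relatively minimal elliptic
surface with Weierstrass equation
$$w^2=x(x-a)(x-b).$$
It has six singular fibers, all of type $I_2$. The involution
$w\mapsto-w$ preserves both components of each singular fiber and
exchanges its two nodes. Its fixed locus consists of four disjoint
sections.

For $t\in T=\C\setminus\{0,1\}$, let $E_t$ be the elliptic curve
$w^2=x(x-1)(x-t)$. The involution $(-1,-1)$ of $\sE\times E_t$ fixes
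sixteen disjoint sections over $\P^1$. Blow them up and take the
quotient. We obtain a smooth projective threefold $X_t\to\P^1$, whose
smooth fibers are the Kummer $K3$ surfaces of the products
$\sE_y\times E_t$.

The involution acts freely near the double curves of the singular
fibers. So each singular fiber of $X_t$ is reduced and consists of
two smooth surfaces crossing transversally along one copy of $E_t$.
Each of the two is the minimal resolution of the quotient of
$\P^1\times E_t$ by the involution. It maps onto $E_t/\pm1=\P^1$ with
general fiber $\P^1$. Hence it is rational, and its cohomology has
only types $(p,p)$.

As $t$ varies, the smooth fibers form a projective family over
$Y\times T$, where $Y$ is the complement of the six points. The line
$$H^{2,0}=H^{1,0}(\sE_y)\otimes H^{1,0}(E_t)$$
moves with $y$ and also with $t$. Thus $X_t\to\P^1$ is non-isotrivial
and is not rigid.
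\end{example}

{\bf Remark.} The proof of \cite[Theorem 5.4]{Zh} lifts an invariant
class to the fiber square of the family, as if that space were
smooth. In the example it is singular along copies of $E_t\times
E_t$, whose cohomology is not Hodge-Tate.

\section{Maximal Unipotent Monodromy and Rigidity}

A family of $n$-folds over a curve has {\it maximal unipotent
monodromy} at a boundary point if the local monodromy $\gamma$ on
$H^n$ satisfies $(\gamma-1)^{n+1}=0$ and $(\gamma-1)^n\neq0$.

\begin{theorem}\label{mum}
A family of Calabi-Yau $n$-folds over a curve is rigid if it has
maximal unipotent monodromy at some boundary point.
\end{theorem}
\begin{proof}
Put $R=(\gamma-1)^n=N^n$. Its image is $W_0=\Gr^W_0V$, and it induces
an isomorphism $\Gr^W_{2n}V\to W_0$. All types $(p,q)$ in the limit
mixed Hodge structure satisfy $0\leq p,q\leq n$. So $\Gr^W_{2n}V$ has
type $(n,n)$ and $W_0$ has type $(0,0)$. As $\dim F^n_\infty=1$, it
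follows that $W_0$ is a line $\Q\delta$ and that $\delta\notin
F^1_\infty$.

Since $e^{-zN}\delta=\delta$, Theorem \ref{limit}(a) gives
$\delta\notin F^1(z)$ when ${\rm Im}\,z$ is large. At such a point
$\delta^{0,n}\neq0$, and hence $\delta^{n,0}\neq0$. Theorem
\ref{criterion} applies.
\end{proof}

\section{Infinitesimal Rigidity and Yukawa Couplings}

\subsection*{Deformations over a disk}
In Definition \ref{rigid}, replace $T$ by a disk $\Delta$ and let $g$
be a smooth projective morphism of complex manifolds. Following
\cite{Zh}, we call $f$ {\it infinitesimally rigid} if every such $g$
is trivial. This implies that $f$ is rigid. A disk has no monodromy,
but its role can be played by
$$\sigma_t=\theta(\partial/\partial t)|_{Y\times\{t\}} .$$

The slices $Y\times\{t\}$ carry polarized variations $\V_t$ on one
and the same local system. Through the Hodge decomposition, we regard
$\sigma_t$ as a $C^\infty$ endomorphism of $\V_t$ of type $(-1,1)$.
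The next result is that of Faltings, Peters and Jost-Yau.

\begin{proposition}\label{flat}
Each $\sigma_t$ is flat. If $g$ is not trivial, then $\V_0$ has a
nonzero flat endomorphism of type $(-1,1)$.
\end{proposition}
\begin{proof}
Let $H_t$ be the operator that acts as $p$ on $\V_t^{p,n-p}$. The
identity is a flat section of $\Hom(\V_0,\V_t)$. By Theorem
\ref{fixed}, its components $e_k$ of type $(k,-k)$ are flat. Summing
the relations $H_te_k-e_kH_0=ke_k$, we get
$$H_t-H_0=\sum_k k\,e_k .$$
So $H_t-H_0$ is flat for every $t$, and therefore $\partial_tH_t$ is
flat.

Let $v$ be a local $C^\infty$ section of type $(p,n-p)$ on
$Y\times\Delta$. By Griffiths transversality and the holomorphy of
$F$, the derivative $\partial_tv$ lies in
$F^{p-1}\cap\overline{F^{n-p}}$. It is thus the sum of $\sigma_tv$
and a section of type $(p,n-p)$. Differentiating $H_tv=pv$ gives
$$(\partial_tH_t)v=(p-H_t)\,\partial_tv=\sigma_tv .$$
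Hence $\sigma_t=\partial_tH_t$ is flat.

If $g$ is not trivial, then $\sigma_t\neq0$ for some arbitrarily
small $t$. At a fixed point of $Y$, $e_0$ tends to the identity as
$t\to0$. Being flat, $e_0$ is therefore invertible everywhere for
small $t$. The required endomorphism is $e_0^{-1}\sigma_te_0$.
\end{proof}

{\bf Remark.} Viewing the identity as a flat section of a $\Hom$
variation is the device behind the classical rigidity theorem
\cite[7.24]{Sch}. The relation between the grading operator and
$\theta$ is also standard; compare \cite[\S6]{HS}.

\subsection*{Applications}
For a Calabi-Yau family, the {\it Yukawa coupling} sends vector
fields $\xi_1,\dots,\xi_n$ on $Y$ and a local section $\omega$ of
$F^n$ to the class of $\nabla_{\xi_1}\cdots\nabla_{\xi_n}\omega$
modulo $F^1$.

On $\V^{p,n-p}$, the Hodge metric is $(-1)^p$ times a flat Hermitian
form that does not depend on $p$. Consequently, if $\sigma$ is a flat
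endomorphism of type $(-1,1)$, its adjoint $\sigma^*$ for the Hodge
metric is flat of type $(1,-1)$.

\begin{theorem}
The following families are infinitesimally rigid:
\begin{enumerate}
\item[(a)] those of Theorem \ref{criterion}, and hence those of
Theorems \ref{lefschetz} and \ref{mum};
\item[(b)] strongly degenerated families;
\item[(c)] Calabi-Yau families whose Yukawa coupling is not
identically zero.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The operator $\sigma_t$ is nilpotent and commutes with $R$, so it
kills $\delta$. The $(n-1,1)$-component of $\sigma_t\delta$ is
$\sigma_t(\delta^{n,0})$. By (\ref{cy}), $\theta(\partial/\partial
t)$ vanishes near $(y,0)$, and hence everywhere.

(b) Let $\sigma$ be a flat endomorphism of $\V_0$ of type $(-1,1)$.
Both $\sigma$ and $\sigma^*$ commute with $N$, so they preserve $W$.
The inclusions $\sigma^*F^p(z)\subset F^{p+1}(z)$ pass to $F_\infty$.
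Since the limit is Hodge-Tate, $\sigma^*$ induces zero on $\Gr^WV$.
Then $\sigma^*\sigma$ is nilpotent and self-adjoint, so $\sigma=0$.
Apply Proposition \ref{flat}.

(c) Suppose that $g$ is not trivial. By holomorphy, there is a point
$(y,t)$ at which both $\sigma_t$ and the Yukawa coupling along $Y$
are nonzero. The image $M$ of $\sigma_t^*$ is a flat subbundle over
$Y\times\{t\}$, and it is contained in $F^1$. Let $\omega$ generate
$F^n$ near $y$. There $\sigma_t\omega\neq0$ by (\ref{cy}), so
$\sigma_t^*\sigma_t\omega$ is a nonzero multiple of $\omega$. Thus
$\omega$, and with it all its derivatives along $Y$, lie in $M\subset
F^1$. The Yukawa coupling vanishes at $(y,t)$, a contradiction.
\end{proof}

\end{document}
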